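\documentclass[11pt]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prp}[thm]{Proposition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{claim}[thm]{Claim}

\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\K}{\mathbb{K}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\dep}{dep}
\def\pf{\noindent{\bf Proof: \ }}

\title{Bases for nonseparable $L^1$ spaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Every space $L^1(\mu)$ has an Enflo--Rosenthal basis; that is, a complete system each countable
part of which can be arranged into a basic sequence. When $\mu$ is finite, $L^1(\mu)$ has a
transfinite Schauder basis if and only if its density is less than $\aleph_\omega$, and at density
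$\aleph_n$ the least possible basis constant is $n+1$. The same statements hold for the spaces
$C(\{-1,1\}^\kappa)$.
\end{abstract}

\maketitle

\section{Introduction}

The Haar system is a monotone Schauder basis for $L^p(0,1)$, $1\le p<\infty$, and it is natural to
ask what can take its place when the measure is not separable. Write $D=\{-1,1\}$ and give
$D^\Gamma$ its Haar probability measure $m$. By Maharam's theorem (see \cite{Mah}, \cite{Lac}),
every $L^p(\mu)$ is isometric to an $\ell^p$ sum of spaces $L^p(D^\kappa)$, where each $\kappa$ is
zero or an infinite cardinal, and the sum is countable if $\mu$ is finite. So the question is
really about $L^p(D^\kappa)$. We denote the coordinate functions on $D^\Gamma$ by $r_a$ and the
Walsh functions by $w_A=\prod_{a\in A}r_a$. For $S\subset\Gamma$ we regard functions on $D^S$ as
functions on $D^\Gamma$, and $E_S$ is the conditional expectation onto them. The scalar field $\K$
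can be real or complex.

One cannot in general have an unconditional basis. Already $L^1(0,1)$ does not embed into a space
that has one, and Enflo and Rosenthal \cite{ER} proved in 1973 that the same is true of
$L^p(D^\kappa)$ when $1<p\ne2<\infty$ and $\kappa\ge\aleph_\omega$. There are two classical ways to
extend the notion of a conditional basis to nonseparable spaces. The first goes back to Bessaga
\cite{Bes} and the second to \cite{ER}. Both are treated in \cite[\S17]{Sin}; see also \cite{PP}
for bases in nonseparable function spaces.

\begin{dfn}
Let $X$ be a Banach space. A family $(x_s)_{s<\theta}$, indexed by an ordinal, is a {\sl
transfinite basis} for $X$ if every $x\in X$ has a unique expansion $x=\sum_{s<\theta}a_sx_s$, the
partial sums being norm continuous at limit ordinals. A family of nonzero vectors with dense linear
span is an {\sl Enflo--Rosenthal basis} for $X$ if each of its countable subfamilies can be
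enumerated so as to be a basic sequence.
\end{dfn}

As in the separable case, a well ordered family of nonzero vectors with dense span is a transfinite
basis if and only if the projections onto its initial segments are uniformly bounded on the span,
and the best bound is called the basis constant. Each expansion has only countably many nonzero
terms. These facts can be found in \cite{Sin} and \cite[Chapter 4]{HMVZ}.

For $1<p<\infty$ the Walsh functions provide both kinds of basis for $L^p(D^\kappa)$. Indeed, order
the finite subsets of $\kappa$ by comparing them at the largest point where they differ. Paley's
theorem \cite{Pal} shows that this gives a transfinite basis. Since a countable set of coordinates
can be reordered in type at most $\omega$, it also shows that the Walsh functions are an
Enflo--Rosenthal basis. This leaves the case $p=1$, where the Walsh functions are of no use: by
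theorems of Olevski\u{\i} \cite{Ole} and Szarek \cite{Sza}, they are not a basis for $L^1(0,1)$ in
any order. As far as we know, it has remained open since \cite{ER} whether $L^1(D^\kappa)$ has an
Enflo--Rosenthal basis for even one uncountable $\kappa$. As for transfinite bases, the usual
method of placing bases one after another along a resolution of the identity gives one for
$L^1(D^{\omega_n})$. The constant grows with $n$, however, so the method gives nothing at
$\aleph_\omega$.

We settle both existence problems, using no additional set theoretic axioms. In Section \ref{er}
we prove that every $L^1(\mu)$ has an Enflo--Rosenthal basis. In Section \ref{trans} we prove that
if $\mu$ is finite and $L^1(\mu)$ has density $\aleph_n$, then the least constant of a transfinite
basis for $L^1(\mu)$ is exactly $n+1$. At density $\aleph_\omega$ or more there is no transfinite
basis, either for $L^1(\mu)$ or for a complemented subspace of it. Thus a space with an
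Enflo--Rosenthal basis need not have a transfinite basis. The proofs apply as well to
$C(D^\kappa)$, and so they answer the two existence questions for the continuous functions on any
compact group.

Two familiar ideas enter the construction in Section \ref{er}. One is to enlarge a space by
auxiliary summands in order to produce a basis, as in \cite{JRZ}, \cite{Pel71} and \cite{Lus}. The
other is to spread a troublesome vector thinly over many others by means of an orthogonal matrix,
as in \cite{Ole} and \cite{OP}. What makes them work here is that uncountably many auxiliary spaces
can be put on independent coordinates of a single summand. The lower estimate in Section
\ref{trans} comes from finding many mutually singular pieces in the kernel of one partial sum
projection, somewhat in the spirit of Helson's translation lemma \cite[\S3.5]{Rud}.

\section{Enflo--Rosenthal bases for $L^1(\mu)$}\label{er}

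Our goal in this section is

\begin{thm}\label{main}
Every space $L^1(\mu)$ has an Enflo--Rosenthal basis, and so does $C(D^\kappa)$ for every cardinal
$\kappa$. The basis constants of the resulting basic sequences are bounded by an absolute constant.
\end{thm}

\pf Fix an infinite cardinal $\kappa$. We build the basis in a space made of countably many pieces,
and identify that space at the end. The main estimate is postponed to Proposition \ref{estimate}.

\bigskip\noindent
Step 1: The coordinates.

\medskip
For each finite sequence $\tau$ of natural numbers we define a linearly ordered set $\Gamma_\tau$
and a finite-to-one map $\supp$ from $\Gamma_\tau$ into the finite subsets of $\kappa$. Start with
$\Gamma_\emptyset=\kappa$ and $\supp a=\{a\}$. Given $\Gamma_\tau$, choose a coloring
$\chi:\Gamma_\tau\to\N$ such that for $a,b\in\Gamma_\tau$,
\begin{equation}\label{color}
\chi(a)=\chi(b)\ \text{ and }\ \supp b\subset\supp a\quad\Longrightarrow\quad a=b.
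\end{equation}
For example, let $\chi(a)$ code the size of $\supp a$ together with the position of $a$ among the
finitely many elements of $\Gamma_\tau$ that have this support. For $n\in\N$ put
\[
\Gamma_{\tau n}=\{(a,b):\ a,b\in\Gamma_\tau,\ b<a,\ \chi(a)=n\},
\qquad \supp(a,b)=\supp a\cup\supp b,
\]
and order $\Gamma_{\tau n}$ lexicographically. The new support map is again finite-to-one. We
regard the sets $\Gamma_\tau$ as pairwise disjoint and call their elements {\sl coordinates}. Each
$\Gamma_\tau$ has cardinality at most $\kappa$.

\bigskip\noindent
Step 2: The vectors.

\medskip
Let $J=\{0,1,\dots,15\}$. Call a finite sequence $s$ from $J$ {\sl proper} if it is empty or its
last entry is not $0$. Let $Z$ be the $\ell^1$ sum of the spaces $L^1_0(D^{\Gamma_\tau})$ of mean
zero functions, with one summand for each pair $(s,\tau)$ such that $s$ is proper and
$|s|=|\tau|$. This common length is the {\sl depth} of the summand.

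Consider the pairs $v=(s,A)$, where $s$ is a finite sequence from $J$ and $A$ is a nonempty finite
subset of some $\Gamma_\tau$ with $|\tau|=|s|$. The depth of $v$ is $|s|$, and $v$ is proper if $s$
is. For proper $v$, let $e_v$ be the function $w_A$ in the summand $(s,\tau)$. The linear span
$Z_{00}$ of these vectors is dense in $Z$. We give $Z_{00}$ the $L^2$ inner product, for which the
$e_v$ are orthonormal.

If $|A|\ge2$ and $a=\max A$, put
\[
A'=\{a\}\times(A\setminus\{a\})\subset\Gamma_{\tau\chi(a)},
\]
and call the sixteen pairs $v^i=(si,A')$, $i\in J$, the {\sl children} of $v$. If $|A|=1$, then $v$
has no children. By a {\sl node} we mean a proper pair or a descendant of a proper pair. A {\sl
root} is a node that is not the child of a node, and a {\sl leaf} is a node with $|A|=1$. Every root
is proper. Since $A'$ determines $A$ and $|A'|=|A|-1$, the nodes are partitioned into finite trees,
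one for each root.

Fix an orthogonal matrix $(u_{ij})_{i,j\in J}$ with all entries $\pm\frac14$; that is, a normalized
Hadamard matrix. Define a vector $y_v\in Z_{00}$ for each node by
\begin{equation}\label{defy}
y_v=e_v\ \text{ if $v$ is a root},\qquad
y_{v^i}=u_{i0}\,y_v+\sum_{j=1}^{15}u_{ij}\,e_{v^j}.
\end{equation}
By induction, $y_v$ has inner product norm one and lives in summands whose depth is at most that of
$v$. Hence
\begin{equation}\label{Hv}
\{y_v\}\cup\{e_w:\ w\ne v\text{ is a descendant of $v$, and $w$ is proper}\}
\end{equation}
is an orthonormal set. Let $H_v$ be its span. If $v$ is not a leaf, then by (\ref{defy}) the space
$H_v$ is the orthogonal sum of the spaces $H_{v^i}$, $i\in J$. Working back from the leaves, we see
that the vectors $y_\ell$, where $\ell$ runs over the leaves that descend from or are equal to $v$,
form an orthonormal basis for $H_v$. When $v$ is a root, $H_v$ is spanned by the $e_w$ with $w$ a
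proper node of the tree of $v$. Thus $\{y_\ell:\ell\text{ a leaf}\}$ is an orthonormal system whose
linear span is $Z_{00}$. We shall show that it is an Enflo--Rosenthal basis for $Z$.

\bigskip\noindent
Step 3: Finite sets of leaves.

\medskip
Let $F\subset\kappa$ be finite. We claim that only finitely many coordinates have their support in
$F$. Regard $(a,b)$ as a successor of $a$. Since each $\Gamma_\tau$ contains only finitely many
coordinates supported in $F$, these coordinates form finitely many finitely branching trees. If the
claim fails, K\"onig's lemma gives an infinite sequence of coordinates $a_k\in\Gamma_{\tau_k}$,
supported in $F$, with $a_{k+1}=(a_k,b_k)$. The supports increase, so $\supp a_k=F_0$ for some $F_0$
and all large $k$. Put
\[
d_k=|\{b\in\Gamma_{\tau_k}:\ b<a_k,\ \supp b\subset F_0\}|.
\]
If $k$ is large and $(a,b)$ is counted by $d_{k+1}$, then $\chi(a)=\chi(a_k)$ and
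$\supp a\subset\supp a_k$. So $a=a_k$ by (\ref{color}), and then $b<b_k<a_k$. Both $b$ and $b_k$ are
counted by $d_k$. It follows that $d_{k+1}<d_k$ for all large $k$, which is absurd.

Consequently there are only finitely many nodes $(s,A)$ such that all members of $A$ are supported
in $F$. Let $\Lambda_F$ be the set of leaves among them. These nodes form a union of whole trees,
because passing from $A$ to $A'$ does not change the union of the supports. So the orthogonal
projection $Q_F$ onto the span of $\{y_\ell:\ell\in\Lambda_F\}$ acts on the summand $(s,\tau)$ as
$E_S$, where $S=\{a\in\Gamma_\tau:\supp a\subset F\}$. In particular, $\|Q_F\|\le1$ on $Z$.

\bigskip\noindent
Step 4: The enumeration.

\medskip
Let $s=(i_1,\dots,i_k)$ and $a\in\Gamma_\tau$, where $|\tau|=k$. Put $a_k=a$ and, for
$j=k,\dots,1$, let $a_{j-1}$ be the first component of $a_j$. Set
\[
W(s,a)=(a_0,i_1,a_1,\dots,i_k,a_k).
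\]
The {\sl word} of a node $(s,A)$ is $W(s,\max A)$. The word of a child extends the word of its
parent by two letters, and different leaves have different words. If neither of two words is an
initial segment of the other, then at the first place where they differ their letters belong either
both to $J$ or both to the same $\Gamma_\tau$. We say that the word with the smaller letter is {\sl
to the left of} the other. This relation is transitive. For leaves $\ell$ and $t$, write
$\ell\prec t$ if the word of $\ell$ is to the left of the word of $t$ or is a strictly shorter
initial segment of it. This is a linear order. By Proposition \ref{estimate} below, the orthogonal
projection $P_t$ of $Z_{00}$ onto the span of $\{y_\ell:\ell\prec t\}$ has norm at most $258$ in
the norm of $Z$.

Any countable set of leaves is contained in $\bigcup_n\Lambda_{F_n}$ for some finite sets
$\emptyset=F_0\subset F_1\subset\cdots$. List the finite sets
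$\Lambda_{F_n}\setminus\Lambda_{F_{n-1}}$ one after another, each in the order $\prec$. The partial
sum projections of the resulting sequence are restrictions of operators of the form $Q_{F_n}$ or
\[
Q_{F_{n-1}}+P_t(Q_{F_n}-Q_{F_{n-1}}),
\]
and so have norm at most $517$. Thus this sequence and all of its subsequences are basic in $Z$.

The same enumeration works in the completion $Z_\infty$ of $Z_{00}$ under the supremum norm, which
is the $c_0$ sum of the spaces of mean zero continuous functions. Indeed, for $z\in Z_{00}$ we have
\[
\|z\|_\infty\le2\sup\{|\langle z,z'\rangle|:\ z'\in Z_{00},\ \|z'\|_1\le1\},
\]
as is seen by testing against $1_U/m(U)-1$ for a cylinder $U$ on which $z$ is constant and has
maximal modulus. The projections above are self-adjoint, so their norms on $Z_\infty$ are at most
$2\cdot517$.

\bigskip\noindent
Step 5: Identification of the spaces.

\medskip
The space $X=L^1(D^\kappa)$ is isometric to $\ell^1(X)$. The summand of depth zero shows that $X$
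is isomorphic to a complemented subspace of $Z\oplus\K$. Also, $Z\oplus\K$ is isomorphic to a
complemented subspace of $\ell^1(X)$, because there are countably many summands and
$|\Gamma_\tau|\le\kappa$. By Pe\l czy\'nski's decomposition method \cite[Theorem 2.2.3]{AK}, $X$ is
isomorphic to $Z\oplus\K$, with a constant that does not depend on $\kappa$. In the same way
$C(D^\kappa)$ is isomorphic to $Z_\infty\oplus\K$. Here we use that $C(D^\kappa)$ is isomorphic to
its $c_0$ sum, which follows from the case $\kappa=\omega$ on taking the injective tensor product
with $C(D^\kappa)$. For finite $\kappa$ there is nothing to prove.

Finally, an arbitrary $L^1(\mu)$ is an $\ell^1$ sum of spaces $L^1(D^\kappa)$, and we take the union
of the bases of the summands. Given a countable subfamily, enumerate its part in each summand as
above, and then merge these sequences into one without changing their orders. In an $\ell^1$ sum
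this does not increase the bound on the basis constants.
\qed

\medskip
Pe\l czy\'nski \cite[\S8]{Pel68} proved that if $G$ is an infinite compact group of weight
$\kappa$, then $C(G)$ is isomorphic to $C(D^\kappa)$. So we get

\begin{cor}
For every compact group $G$, the space $C(G)$ has an Enflo--Rosenthal basis.
\end{cor}

It remains to prove the estimate quoted in Step 4. Its point is that $P_t$ differs from a direct
sum of conditional expectations only along one path, and that the effect of one depth on another
decays geometrically along this path.

\begin{prp}\label{estimate}
For every leaf $t$ and every $z\in Z_{00}$, \ $\|P_tz\|_1\le258\|z\|_1$.
\end{prp}

\pf Let $(c_0,i_1,c_1,\dots,i_n,c_n)$ be the word of $t$. Put $s_k=(i_1,\dots,i_k)$ and define
$\tau_k$ by $c_k\in\Gamma_{\tau_k}$. Let $\Pi_k$ be the set of nodes with word $W(s_k,c_k)$; these
are the nodes $(s_k,A)$ with $\max A=c_k$. Define sets $C_k\subset\Gamma_{\tau_k}$ by
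$C_0=\emptyset$ and $C_{k+1}=\{c_k\}\times S_k$, where
\[
S_k=\begin{cases}
\{b\in\Gamma_{\tau_k}:b<c_k\}&\text{if $s_k$ is proper},\\
\{b\in C_k:b<c_k\}&\text{if $s_k$ is not proper and $c_k\in C_k$},\\
\emptyset&\text{otherwise}.
\end{cases}
\]
Then for $1\le k\le n$ the children of the members of $\Pi_{k-1}$ are exactly the pairs
\begin{equation}\label{children}
(s_{k-1}i,B),\qquad i\in J,\quad B\text{ a nonempty finite subset of }C_k.
\end{equation}
This follows by induction on $k$. If $s_k$ is proper, then every pair $(s_k,A)$ with $\max A=c_k$ is
a node. If not, such a pair is a node precisely when it is a child of a member of $\Pi_{k-1}$; that
is, when $A\subset C_k$. We also see that a member $(s_k,A)$ of $\Pi_k$ is a root if and only if
$A\not\subset C_k$.

Call a node {\sl left} if its word is to the left of the word of $t$. Descendants of left nodes are
left. Let $N$ be the set of left nodes that are children of nodes which are not left. The parent of
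a member of $N$ lies in some $\Pi_{k-1}$, $1\le k\le n$. So $N$ consists of the pairs in
(\ref{children}) for which $B\subset C_{k,i}$, where
\[
C_{k,i}=C_k\ \ (i<i_k),\qquad C_{k,i_k}=\{b\in C_k:b<c_k\},\qquad C_{k,i}=\emptyset\ \ (i>i_k).
\]
The span of the vectors $y_\ell$ with $\ell$ a left leaf is the orthogonal sum of the spaces $H_v$,
where $v$ runs over $N$ and the left roots. Write $x\otimes x$ for the operator
$z\mapsto\langle z,x\rangle x$. The orthonormal bases (\ref{Hv}) give
\begin{equation}\label{four}
P_t=\sum_{v\text{ left, proper}}e_v\otimes e_v\ -\sum_{v\in N\text{ proper}}e_v\otimes e_v\
+\sum_{v\in N}y_v\otimes y_v\ +\sum_{v\in N'}y_v\otimes y_v,
\end{equation}
where $N'$ is the set of nodes of the form $(s_k,\{c_k\})$, $k<n$. Only finitely many terms act
nontrivially on any given vector of $Z_{00}$.

If $a<b$ in $\Gamma_\tau$, then $W(s,a)$ is to the left of $W(s,b)$; this is immediate by induction
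on the depth, since the orders are lexicographic. Hence the set $S$ of those $a\in\Gamma_\tau$ for
which $W(s,a)$ is to the left of the word of $t$ is an initial segment of $\Gamma_\tau$. The first
sum in (\ref{four}) therefore acts on the summand $(s,\tau)$ as $E_S$. The second sum acts as
$E_{C_{k,i}}$ on the summand $(s_{k-1}i,\tau_k)$, $i\ne0$, and is zero on all other summands. So
each of these two sums has norm at most one.

To handle the other two, define operators from the mean zero Walsh polynomials on $D^{C_k}$ into
$Z_{00}$, for $1\le k\le n$, by
\[
Y_{k,i}\,w_B=y_{(s_{k-1}i,B)},\qquad V_{k-1}\,w_{A'}=y_{(s_{k-1},A)}.
\]
The third sum in (\ref{four}) is then
\begin{equation}\label{third}
\sum_{k=1}^n\sum_{i\in J}Y_{k,i}\,E_{C_{k,i}}\,Y_{k,i}^*.
\end{equation}
Here adjoints refer to the inner products, while all norms are $L^1$ norms. By (\ref{defy}),
\begin{equation}\label{recY}
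Y_{k,i}=u_{i0}V_{k-1}+\sum_{j=1}^{15}u_{ij}\,\iota_{k,j},
\end{equation}
where $\iota_{k,j}$ is the inclusion of $L^1_0(D^{C_k})$ into the summand $(s_{k-1}j,\tau_k)$.

For $0\le k<n$ let $R_k:L^1_0(D^{C_{k+1}})\to L^1_0(D^{\Gamma_{\tau_k}})$ send
$w_{\{c_k\}\times B}$ to $r_{c_k}w_B$. This operator relabels the coordinates and multiplies by a
sign, so it is an isometry. Up to the relabeling, its adjoint is
$f\mapsto(E_{S_k}-E_\emptyset)(r_{c_k}f)$, which has norm at most $2$. Our description of the roots
in $\Pi_k$ shows that
\begin{equation}\label{recV}
V_k=Y_{k,i_k}E_{C_k}R_k+\iota_k(I-E_{C_k})R_k,
\end{equation}
where $\iota_k$ is the inclusion of the summand $(s_k,\tau_k)$ into $Z$. The first term is absent
when $k=0$, and the second is absent when $s_k$ is not proper.

From (\ref{recY}) and (\ref{recV}) we get $\|V_0\|\le2$,
$\|Y_{k,i}\|\le\frac14(\|V_{k-1}\|+15)$ and $\|V_k\|\le\|Y_{k,i_k}\|+2$. By induction,
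$\|V_k\|\le8$ and $\|Y_{k,i}\|\le6$.

Now let $z\in Z_{00}$ with $\|z\|_1=1$. Let $\zeta_k$ be the norm of the part of $z$ in the summands
of depth $k$, so that $\sum_k\zeta_k=1$. Put $\eta_0=0$ and $\eta_k=\max_i\|Y_{k,i}^*z\|_1$. Taking
adjoints in (\ref{recY}) and (\ref{recV}) gives
\[
\eta_k\le\tfrac14\big(\|V_{k-1}^*z\|_1+\zeta_k\big),\qquad \|V_k^*z\|_1\le2\eta_k+4\zeta_k.
\]
Thus $\eta_k\le\frac12\eta_{k-1}+\zeta_{k-1}+\frac14\zeta_k$, and summing over $k$ we obtain
$\sum_k\eta_k\le\frac52$. So the operator (\ref{third}) maps $z$ to a vector of norm at most
$16\cdot6\cdot\frac52=240$.

Lastly, let $v=(s_k,\{c_k\})\in N'$. If $v$ is a root, then $y_v=e_v$ and
$\|\langle z,y_v\rangle y_v\|_1\le\zeta_k$. Otherwise $y_v=Y_{k,i_k}r_{c_k}$ and
$\|\langle z,y_v\rangle y_v\|_1\le6\eta_k$. The fourth sum in (\ref{four}) therefore contributes at
most $1+15$. Altogether $\|P_tz\|_1\le1+1+240+16=258$.
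\qed

\section{Transfinite bases for $L^1(\mu)$}\label{trans}

The order $\prec$ used in Section \ref{er} is linear and has uniformly bounded initial projections,
but we did not claim that it is a well ordering. In this section we determine exactly what a well
ordering costs. The upper estimate comes from the standard method mentioned in the introduction,
and we record it for the sake of the constant.

\begin{prp}\label{upper}
Let $X$ be $L^1(\mu)$ or $C(D^\kappa)$. If the density of $X$ is at most $\aleph_n$, then $X$ has a
transfinite basis with constant at most $n+1$.
\end{prp}

\pf Bases for the summands of an $\ell^1$ sum can be placed one after another without increasing
the constant. So it is enough to treat $L^1(D^\Gamma)$ and $C(D^\Gamma)$ with
$|\Gamma|\le\aleph_n$. For $n=0$ use the Haar system. For $n\ge1$ we may assume, by induction, that
$\Gamma=\omega_n$ and that for each $\beta<\omega_n$ the space over $D^\beta$ has a transfinite
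basis with constant at most $n$. Multiply this basis by $r_\beta$. List the constant function first
and then these blocks in the order of $\beta$. The span is dense, and each nonzero partial sum
projection has the form $f\mapsto E_\beta f+r_\beta PE_\beta(r_\beta f)$ with $\|P\|\le n$.
\qed

\medskip
For the lower estimate we set up notation that covers both kinds of space. Let $G=D^\kappa$, let
$X$ be $L^1(G)$ or $C(G)$, and let $Q$ be a projection on $X$. Suppose that the range of $Q$ has a
transfinite basis $(x_s)_{s<\theta}$ with constant $K$, where $\theta\ge\omega_n$ and $n\ge1$. By
composing with $Q$, extend to $X$ the coefficient functionals $x_s^*$ and the projections $P_s$ onto
the closed span of $\{x_u:u<s\}$. Regard $L^1(G)$ as a subspace of the space $M(G)$ of Radon
measures, and put
\[
(T_s,g_s,\sigma_s)=
\begin{cases}
(P_s,\ x_s^*,\ x_s)&\text{if }X=L^1(G),\\
(P_s^*|_{L^1(G)},\ x_s,\ x_s^*)&\text{if }X=C(G).
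\end{cases}
\]
We scale the basis so that $\|\sigma_s\|=1$. In both cases $T_s$ maps $L^1(G)$ into $M(G)$,
$\|T_s\|\le K\|Q\|$, $T_0=0$, and
\[
(T_{s+1}-T_s)h=\Big(\int hg_s\,dm\Big)\sigma_s.
\]
The bounded function $g_s$ depends only on a countable set $N_s$ of coordinates.

\begin{claim}\label{basic}
The following hold.
\begin{itemize}
\item[(i)] For each $h\in L^1(G)$ the map $s\mapsto T_sh$ is weak$^*$ continuous. If $S\supset N_s$
for all $u\le s<v$, then $T_v-T_u=(T_v-T_u)E_S$.
\item[(ii)] For each finite $A\subset\kappa$, \ $\int w_A\,d\sigma_s=0$ for all but countably many
$s$.
\item[(iii)] Fix $t$, and for finite $F\subset\kappa$ put
$h_F=\sum_{A\subset F}(\int w_A\,d\sigma_t)w_A$. Then $\|h_F\|_1\le1$, and
$\liminf_F\|(T_v-T_u)h_F\|\ge1$ whenever $u\le t<v$.
\end{itemize}
\end{claim}

\pf The first assertion of (i) follows from the norm continuity of $s\mapsto P_sx$, and the second
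follows from the first by induction on $v$.

When $X=C(G)$, (ii) just says that the expansion of $Qw_A$ has countably many nonzero terms. When
$X=L^1(G)$, a closing off argument gives a countable set $S\supset A$ of coordinates and a countable
set $\Lambda$ of indices with the following properties. For $s\in\Lambda$, the functions $x_s$ and
$x_s^*$ depend only on $S$. For finite $B\subset S$, the function $Q^*w_B$ depends only on $S$, and
$Qw_B$ lies in the closed span $X_\Lambda$ of $\{x_s:s\in\Lambda\}$. Then $E_SQ=E_SQE_S=QE_S$, and
so $E_Sx_t\in X_\Lambda$ for every $t$. If $t\notin\Lambda$, then $x_s^*(E_Sx_t)=x_s^*(x_t)=0$ for
all $s\in\Lambda$. Hence $E_Sx_t=0$, and in particular $\int w_Ax_t\,dm=0$.

In (iii), $h_F$ is the density of the marginal of $\sigma_t$ on $D^F$, so $\|h_F\|_1\le1$. As $F$
increases, $h_F$ tends to $\sigma_t$; in norm if $X=L^1(G)$, and weak$^*$ if $X=C(G)$. In either case
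$(T_v-T_u)h_F\to\sigma_t$ weak$^*$, and the norm is weak$^*$ lower semicontinuous.
\qed

\medskip
We next recall how operators are represented by measures. For a bounded operator
$T:L^1(G)\to M(G)$ there is a unique $\widehat T\in M(G\times G)$ such that
\[
\int h(x)\psi(y)\,d\widehat T(x,y)=\int\psi\,d(Th),\qquad h,\psi\in C(G),
\]
and the first marginal of $|\widehat T|$ is at most $\|T\|m$. This follows from the Riesz
representation theorem, since
$|\sum_i\int\psi_i\,d(T1_{O_i})|\le\|T\|\sum_im(O_i)\|\psi_i\|_\infty$ for every finite partition
$(O_i)$ of $G$ into clopen sets. For $\nu\in M(G\times G)$ and $h\in C(G)$, let $\nu[h]$ be the
second marginal of $h(x)\,d\nu(x,y)$, and put $\|\nu\|_h=\int|h(x)|\,d|\nu|(x,y)$. Then
\begin{equation}\label{seminorm}
\widehat T[h]=Th,\qquad\|\nu[h]\|\le\|\nu\|_h,\qquad\|\widehat T\|_h\le\|T\|\,\|h\|_1,
\end{equation}
and the seminorm $\|\cdot\|_h$ is additive on mutually singular measures.

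For $a\in\kappa$, the {\sl flip at $a$} is the homeomorphism of $G\times G$ that changes the sign of
coordinate $a$ of the first variable. Let $\dep\nu$ be the set of those $a$ for which this flip does
not preserve $\nu$. If $T=TE_S$, then $\dep\widehat T\subset S$. If $\dep\nu\subset S$ and $h$ is a
Walsh polynomial, then averaging over a finite group of flips gives
\begin{equation}\label{average}
\nu[h]=\nu[E_Sh],\qquad\|\nu\|_h=\int(E_S|h|)(x)\,d|\nu|(x,y).
\end{equation}

A {\sl band} is a closed subspace of $M(G\times G)$ that contains, along with $\nu$, all measures
absolutely continuous with respect to $|\nu|$. Every measure is uniquely the sum of a member of a
given band, called its component in that band, and a measure singular to the band. If $\cI$ is a
family of subsets of $\kappa$ that contains the finite sets and is closed under subsets and finite
unions, let $\cB(\cI)$ be the norm closure of $\{\nu:\dep\nu\in\cI\}$. This subspace is stable under
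multiplication by Walsh polynomials on $G\times G$. These are dense in every $L^1(|\nu|)$, so
$\cB(\cI)$ is a band. It is also invariant under the flips. Hence taking the component in
$\cB(\cI)$ commutes with the flips, and so does not enlarge $\dep\nu$. We write $\cB_k$ for
$\cB(\cI)$ when $\cI$ consists of the sets of cardinality less than $\aleph_k$. Thus
$\cB_0\subset\cB_1\subset\cdots$.

The next lemma says that an interval of length $\omega_k$ can be cut so as to leave a singular
piece of the kernel that lies between $\cB_{k-1}$ and $\cB_k$.

\begin{lem}\label{cut}
Let $1\le k\le n$ and let $c$ be an ordinal with $c+\omega_k\le\omega_n$. There are
$\alpha<\omega_k$, a set $S\subset\kappa$, and a band $\cD\subset\cB_k$ singular to $\cB_{k-1}$,
such that
\begin{itemize}
\item[(a)] $N_s\subset S$ for $c\le s<c+\alpha$;
\item[(b)] $\int w_A\,d\sigma_t=0$ whenever $A\subset S$ is finite and $c+\alpha\le t<c+\omega_k$;
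\item[(c)] the component $\nu$ of $\widehat T_{c+\alpha}$ in $\cD$ satisfies
$\|\nu\|_h\ge\|(T_{c+\omega_k}-T_c)h\|$ for every Walsh polynomial $h$ with $E_Sh=0$.
\end{itemize}
\end{lem}

\pf For $\alpha\le\omega_k$ put $U_\alpha=T_{c+\alpha}-T_c$ and
$S_\alpha=\bigcup_{\beta<\alpha}N_{c+\beta}$, and write $U=U_{\omega_k}$. By Claim \ref{basic}(i),
$U_\alpha=U_\alpha E_{S_\alpha}$. For $0<\alpha<\omega_k$ we have $|S_\alpha|<\aleph_k$, and we set
\[
\cI_\alpha=\{N\subset\kappa:\ |N\setminus S_\beta|<\aleph_{k-1}\text{ for some }\beta<\alpha\}.
\]
Let $\cD_\alpha$ be the band of those measures in $\cB(\cI_{\alpha+1})$ that are singular to
$\cB(\cI_\alpha)$. These bands are contained in $\cB_k$, are singular to $\cB_{k-1}$, and are
mutually singular. In particular, $\widehat T_c$ has a nonzero component in only countably many of
them.

Let $\beta<\omega_k$. A {\sl pattern over $\beta$} is a triple $(R,\phi,q)$, where $R\subset S_\beta$
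is finite, $\phi$ is a function on some $D^R\times D^l$ with rational (or Gaussian rational) values,
and $q$ is rational. There are fewer than $\aleph_k$ of these. For an $l$-tuple $\xi$ of distinct
coordinates outside $R$, define a Walsh polynomial by
$\phi_\xi(x)=\phi(x|_R,x(\xi_1),\dots,x(\xi_l))$. Call $\xi$ a {\sl witness beyond $\beta$} for the
pattern if its entries lie in $S_{\omega_k}\setminus S_\beta$ and $\|U\phi_\xi\|>q$. For each
pattern over $\beta$ that has a witness beyond $\beta$, choose one. By Claim \ref{basic}(i) and (ii)
and the regularity of $\omega_k$, there is $f(\beta)<\omega_k$ such that, whenever
$f(\beta)\le\gamma<\omega_k$,
\begin{itemize}
\item each chosen witness $\xi$ has its entries in $S_\gamma$ and satisfies
$\|U_\gamma\phi_\xi\|>q$;
\item $\int w_A\,d\sigma_{c+\gamma}=0$ for every finite $A\subset S_\beta$.
\end{itemize}
The ordinals $\alpha<\omega_k$ that have cofinality $\omega_{k-1}$ and are closed under $f$ form an
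unbounded set. Take one of them for which $\widehat T_c$ has no component in $\cD_\alpha$, and put
$S=S_\alpha$ and $\cD=\cD_\alpha$. Then (a) is clear, and (b) holds because every finite subset of
$S$ lies in some $S_\beta$, $\beta<\alpha$.

By the choice of $\alpha$, the measure $\nu$ is also the component of $\widehat U_\alpha$ in $\cD$.
Since $\dep\widehat U_\alpha\subset S$, we have $\widehat U_\alpha\in\cB(\cI_{\alpha+1})$, and so
$\widehat U_\alpha-\nu$ is the component of $\widehat U_\alpha$ in $\cB(\cI_\alpha)$. Thus
\begin{equation}\label{split}
\widehat U_\alpha-\nu\in\cB(\cI_\alpha),\qquad\dep\nu\subset S.
\end{equation}

Let $h$ be as in (c). Replacing $h$ by $E_{S_{\omega_k}}h$ does not change $Uh$ and, by
(\ref{average}), does not increase $\|\nu\|_h$. By approximation we may also assume that the Walsh
coefficients of $h$ are rational. Then $h=\phi_\eta$, where $R\subset S$, the entries of $\eta$ lie
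in $S_{\omega_k}\setminus S$, and $\phi$ has mean zero over $D^l$ for each value of the variable in
$D^R$. Fix a rational $q<\|Uh\|$. For all large $\beta<\alpha$, the triple $(R,\phi,q)$ is a pattern
over $\beta$ and $\eta$ is a witness beyond $\beta$. Let $\xi(\beta)$ be the witness that was
chosen, and put $h_\beta=\phi_{\xi(\beta)}$. Then $\|U_\alpha h_\beta\|>q$, and the entries of
$\xi(\beta)$ lie in $S\setminus S_\beta$.

If $N\in\cI_\alpha$, then $N\cap S\subset S_\beta$ for some $\beta<\alpha$, because $\alpha$ has
cofinality $\omega_{k-1}$. So as $\beta\to\alpha$ the tuple $\xi(\beta)$ eventually avoids $N$, and
then $E_Nh_\beta=0$. By (\ref{average}), $\lambda[h_\beta]$ is eventually zero for each measure
$\lambda$ with $\dep\lambda\in\cI_\alpha$. Since $\|h_\beta\|_\infty=\|h\|_\infty$, it follows that
$\|\lambda[h_\beta]\|\to0$ for every $\lambda\in\cB(\cI_\alpha)$. Now (\ref{split}) and
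(\ref{seminorm}) give
\[
q\le\liminf_{\beta\to\alpha}\|\nu[h_\beta]\|\le\liminf_{\beta\to\alpha}\|\nu\|_{h_\beta}.
\]
As $\xi(\beta)$ eventually avoids each finite set, $|h_\beta|\to E_R|h|=E_S|h|$ weak$^*$ in
$L^\infty(m)$. The first marginal of $|\nu|$ is absolutely continuous with respect to $m$, because
$|\nu|\le|\widehat U_\alpha|$. Therefore, by (\ref{average}),
\[
\|\nu\|_{h_\beta}\longrightarrow\int(E_S|h|)(x)\,d|\nu|(x,y)=\|\nu\|_h.
\]
So $q\le\|\nu\|_h$, which proves (c).
\qed

\begin{thm}\label{lower}
Let $X$ be $C(D^\kappa)$, or $L^1(\mu)$ with $\mu$ finite, and let $Q$ be a projection on $X$ whose
range has density at least $\aleph_n$. If this range has a transfinite basis with constant $K$,
then $K\|Q\|\ge n+1$.
\end{thm}

\pf We may assume that $n\ge1$. By Maharam's theorem, $L^1(\mu)$ is isometric to a contractively
complemented subspace of some $L^1(D^\kappa)$, so we are in the setting described above.

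Put $c_n=0$. For $k=n,n-1,\dots,1$ in turn, apply Lemma \ref{cut} with $c=c_k$ to get $\alpha_k$,
$S^k$ and $\cD^k$, and put $c_{k-1}=c_k+\alpha_k$. This can be continued because
$c_{k-1}+\omega_{k-1}<c_k+\omega_k$. Let $t=c_0$, so that
\[
c_k+\alpha_k\le t<c_k+\omega_k,\qquad 1\le k\le n.
\]
Let $h=h_F$ be one of the Walsh polynomials that Claim \ref{basic}(iii) associates with $t$. By (b),
$E_{S^k}h=0$ for every $k$. The bands $\cB_0,\cD^1,\dots,\cD^n$ are mutually singular. Denote the
components of $\widehat T_{t+1}$ in them by $\nu_0,\nu_1,\dots,\nu_n$.

For $1\le k\le n$, the measure $\widehat T_{t+1}-\widehat T_{c_{k-1}}$ belongs to $\cB_{k-1}$. When
$k\ge2$ this follows from Claim \ref{basic}(i), because the interval $[c_{k-1},t]$ has cardinality
less than $\aleph_{k-1}$. When $k=1$ the measure is $(g_tm)\otimes\sigma_t$, which is absolutely
continuous with respect to the flip invariant measure $m\otimes|\sigma_t|$. Hence $\nu_k$ is also
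the component of $\widehat T_{c_{k-1}}$ in $\cD^k$, and (c) gives
\[
\|\nu_k\|_h\ge\|(T_{c_k+\omega_k}-T_{c_k})h\|,\qquad1\le k\le n.
\]
Next, $\nu_0$ is the sum of $(g_tm)\otimes\sigma_t$ and the components $\lambda_k$ in $\cB_0$ of the
measures $\widehat T_{c_{k-1}}-\widehat T_{c_k}$, $1\le k\le n$. By (a), $\dep\lambda_k\subset S^k$,
so $\lambda_k[h]=0$ by (\ref{average}). Thus
\[
\|\nu_0\|_h\ge\|\nu_0[h]\|=\|(T_{t+1}-T_t)h\|.
\]
Adding these estimates and using (\ref{seminorm}), we get
\[
K\|Q\|\ge\|\widehat T_{t+1}\|_{h_F}\ge
\|(T_{t+1}-T_t)h_F\|+\sum_{k=1}^n\|(T_{c_k+\omega_k}-T_{c_k})h_F\|.
\]
By Claim \ref{basic}(iii), each of the $n+1$ terms on the right has lower limit at least one as $F$
increases.
\qed

\medskip
Proposition \ref{upper} and Theorem \ref{lower} together give

\begin{cor}\label{sharp}
Let $X$ be $C(D^\kappa)$, or $L^1(\mu)$ with $\mu$ finite. If $X$ has density $\aleph_n$, then the
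least constant of a transfinite basis for $X$ is $n+1$. No complemented subspace of $X$ whose density
is at least $\aleph_\omega$ has a transfinite basis.
\end{cor}

By the theorem of Pe\l czy\'nski quoted in Section \ref{er}, the continuous functions on a compact
group have a transfinite basis exactly when the weight of the group is less than $\aleph_\omega$.
For instance, the space of Bohr almost periodic functions on the line has a transfinite basis if and
only if $2^{\aleph_0}<\aleph_\omega$, a statement that is independent of ZFC.

The finiteness of $\mu$ cannot be dropped from Corollary \ref{sharp}.

\begin{prp}
For every infinite cardinal $\kappa$, the $\ell^1$ sum of $\kappa$ copies of $L^1(D^\kappa)$ has a
transfinite basis.
\end{prp}

\pf Repeat the construction of Section \ref{er}, but give every coordinate its own color. There are
now $\kappa$ summands. Step 2, the definition of $\prec$, and Proposition \ref{estimate} are
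unaffected. Every $\Gamma_\tau$ is well ordered, and if $o(a)$ denotes the order type of the
predecessors of $a$ in its own $\Gamma_\tau$, then now $o((a,b))=o(b)<o(a)$. So there is no infinite
chain of words, each extending the one before. On the other hand, in an infinite $\prec$-decreasing
sequence of leaves the letters of the words would become constant one after another, and this would
produce such a chain. Hence $\prec$ is a well ordering, and $Z$ has a transfinite basis. So does the
$\ell^1$ sum of $\kappa$ copies of $Z\oplus\K$, which by the decomposition method is isomorphic to
the space in the statement.
\qed

\end{document}
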